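\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}

\newcommand{\cone}{\operatorname{cone}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fdim}{\operatorname{flat\,dim}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
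\newcommand{\mco}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[Freeness without patching in arbitrary defect]{The Calegari--Geraghty freeness criterion\\ without patching, in arbitrary defect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be the group algebra of a finite abelian $p$-group of rank $r$ over a local ring $\mco$ of odd residue characteristic $p$. Let $F$ be a perfect $A$-complex in degrees $0,\dots,d$ on which a commutative ring of Hecke operators acts. It is proved that if a quotient $R$ of $\mco[\![y_1,\dots,y_{r-d}]\!]$ acts on homology through these operators, compatibly with $A$, then $\hh_0(F)$ is free over $R$. Thus the freeness criterion of Calegari and Geraghty needs only one set of Taylor--Wiles primes, congruent to $1$ modulo $p$, whatever the defect. The proof rests on an extension property of Koszul complexes that is independent of the length of the complex.
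\end{abstract}

\maketitle

\section{Introduction}

The method of Wiles and Taylor--Wiles \cite{Wiles,TW}, as recast by Diamond \cite{Diamond}, identifies a Galois deformation ring with a Hecke algebra by showing that a module of automorphic forms is free over it. Calegari and Geraghty \cite{CG} extended the method to settings of positive defect $d$. There the forms contribute to homology in $d+1$ consecutive degrees, and a complex takes the place of the module. Once their complexes have been patched, freeness comes from the following statement, which we recall for comparison; see \cite[\S6]{CG}.

\begin{proposition}
\label{pr:CG}
Let $\mco$ be a DVR, set $A:=\mco[\![x_1,\dots,x_r]\!]$, and let $A\to R$ be a local map of $\mco$-algebras, with $R$ a quotient of $\mco[\![y_1,\dots,y_s]\!]$. Let
\[
F\colon\quad 0\lra F_d\lra\cdots\lra F_0\lra 0
\]
be a complex of finite free $A$-modules such that $\hh_0(F)\ne0$ and the action of $A$ on $\hh(F)$ extends to $R$. If $d\le r-s$, then $\hh_0(F)$ is free over $R$.
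\end{proposition}

\begin{proof}
The $A$-module $\hh(F)$ has dimension at most $s+1$, hence codimension at least $d$. By the acyclicity lemma, $F$ is a resolution of $\hh_0(F)$. The latter thus has depth at least $s+1$, and so is free over $\mco[\![y_1,\dots,y_s]\!]$, which must equal $R$.
\end{proof}

In arithmetic the base ring is not a power series ring. It is the group algebra $\mco[\Delta]$ of a finite abelian $p$-group, attached to a set of Taylor--Wiles primes. To reach Proposition~\ref{pr:CG} one chooses such a set, with primes congruent to $1$ modulo $p^n$, for every $n$, and passes to a limit by compactness.

When $d=0$ one set is enough, by Brochard's proof \cite{Brochard} of a conjecture of de~Smit. Brochard, Iyengar and Khare \cite{BIK} extended that theorem to modules of finite flat dimension, and proposed that a version for complexes should remove the need for patching in positive defect. In \cite{BIK2} they conjectured such a version, for complexes on which $R$ acts in the derived category, and verified it in several cases. Brochard \cite[Theorem~1.4]{Brochard2} gave a criterion aimed at defect one, which assumes that the closed fiber of $A\to R$ is a complete intersection.

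We prove that Proposition~\ref{pr:CG} holds over $\mco[\Delta]$ itself, for every $d$, provided one remembers that Hecke operators act on chains.

\begin{theorem}[see Theorem~\ref{th:free} and \ref{ch:proof-intro}]
\label{th:intro}
Let $\mco$ be a noetherian local ring with residue field $k$ of characteristic $p>0$. Let $\Delta$ be a product of cyclic $p$-groups of orders $q_1,\dots,q_r\ge3$, and set $A:=\mco[\Delta]$. Let $T$ be a commutative $A$-algebra and $F$ a complex of $T$-modules with $\hh_0(F)\neq0$. Assume that $F$ is quasi-isomorphic, over $A$, to a complex of finite free modules in degrees $0,\dots,d$. Let $\TT$ be the image of $T$ in
\[
\End_A\bigl(\hh_0(F)\oplus\hh(k\lotimes_{\mco}F)\bigr)\,.
\]
Suppose $R\to\TT$ is a map of $A$-algebras, where $R$ is a quotient of the $\mco$-algebra $\mco[\![y_1,\dots,y_s]\!]$ and $d\le r-s$. Then $\hh_0(F)$ is free over $R$, one has $d=r-s$, and
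\[
R=\mco[\![y_1,\dots,y_s]\!]/(u_1^{q_1}-1,\dots,u_r^{q_r}-1)\,,
\]
where $u_1,\dots,u_r$ lift the images in $R$ of generators of the cyclic factors of $\Delta$.
\end{theorem}

In particular $R\to\TT$ is injective. When $p$ is odd the condition on $\Delta$ is no restriction, so a single set of Taylor--Wiles primes congruent to $1$ modulo $p$ suffices; when $p=2$ one needs congruence modulo $4$. The level does not depend on $d$, $r$, $s$, or the ranks of the modules in $F$.

The ring $R$ is asked to act only on homology, not on $F$ or on its image in the derived category. In return we use the action of $T$ on $F$. For the Betti homology of locally symmetric spaces the abstract Hecke algebra supplies this action; see~\ref{ch:Hecke}. Complexes that satisfy the hypotheses need not lift to a power series ring, so the theorem applies also where there is no patched complex; see Example~\ref{ex:nolift}.

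Theorem~\ref{th:intro} is deduced from a result over more general local rings, Theorem~\ref{th:Tor}. That result also gives a criterion modulo $p$ when $R$ maps only to a quotient of $\TT$ by a nilpotent ideal; see Theorem~\ref{th:nilpotent}. Some condition on $A$ is necessary, by Example~\ref{ex:square-zero}. We do not settle the conjecture of \cite{BIK2} as it is stated there, for arbitrary $A$ and without the ring $T$; the part that we obtain is described in~\ref{ch:derived}.

Here is an outline of the proof. The Koszul complex $G$ on $y_1,\dots,y_s$ with coefficients in $k\lotimes_\mco F$ has length at most $d+s\le r$ over $k[\Delta]=k[x_1,\dots,x_r]/(x_1^{q_1},\dots,x_r^{q_r})$. A minimal relation of $\hh_0(F)$ over $R$ gives a cycle of degree one in $G$ that remains nonzero in the homology of $G/(x_1,\dots,x_r)G$. The main step, Proposition~\ref{pr:extension}, extends this cycle to a map from the Koszul complex on $x_1^2,\dots,x_r^2$. Removing the obstructions one homology module at a time would require exponents that grow with $d$; a filtration by weights shows that squares always suffice. As $q_a\ge3$, such a map must be nonzero in its top degree, by Lemma~\ref{le:canonical}. This forces $G$ to have length at least $r+1$, which is a contradiction.

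Lemma~\ref{le:canonical} is an artinian form of Hochster's canonical element property \cite{Hochster}. The idea that a small fixed power of an element can remove a whole tower of obstructions appears in Burklund's work on Moore spectra \cite{Burklund}. For $s=0$, the inequality $d\ge r$ contained in Theorem~\ref{th:intro} goes back to Browder \cite{Browder}; see also \cite[Theorem~10.1]{ABIM}.

\section{Koszul complexes}
\label{se:Koszul}

This section contains the two results on Koszul complexes that are used in Section~\ref{se:main}. One constructs morphisms out of them, and the other shows that such morphisms cannot land in short complexes. Rings are commutative, and local rings are noetherian. The maximal ideal of a local ring $A$ is denoted $\fm_A$ and its embedding dimension $\edim A$. Complexes are graded homologically, and $(\Sigma^iX)_n=X_{n-i}$.

\begin{chunk}
\label{ch:fdim}
Let $F$ be a complex of $A$-modules whose homology is bounded below. We write $\fdim_AF\le d$ if $\hh_i(N\lotimes_AF)=0$ for every $A$-module $N$ and every $i>d$. Flat dimension does not increase under derived base change.

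Suppose that $A$ is artinian and local, and that $G$ is a bounded below complex of free $A$-modules with $\fdim_AG\le d$. The cokernel of $G_{d+1}\to G_d$ is then flat, hence free. Therefore $G$ is homotopy equivalent to a bounded complex of free modules that is zero in degrees greater than $d$.
\end{chunk}

\begin{chunk}
\label{ch:Koszul}
Given a sequence $\bt=t_1,\dots,t_r$ in a ring $S$, set $\bt^n:=t_1^n,\dots,t_r^n$. The Koszul complex $K(\bt;S)$ is the exterior algebra on elements $\xi_1,\dots,\xi_r$ of degree one, with $\partial\xi_a=t_a$. Its standard basis is written $\xi_I$, for $I\subseteq\{1,\dots,r\}$. Sequences that differ by an invertible matrix have Koszul complexes that are isomorphic as dg algebras.
\end{chunk}

\begin{chunk}
\label{ch:admissible}
We say that a complex $X$ of $S$-modules is \emph{$\bt$-admissible} if $(\bt)\hh(X)=0$, and $\hh_i(X)=0$ for $i<0$ and for $i\gg0$.

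Over a polynomial ring such a complex can be assembled from Koszul complexes. The construction is a standard one, in the style of Wall \cite{Wall}. We include it because the shape of the differential matters.
\end{chunk}

\begin{lemma}
\label{le:model}
Let $k$ be a field, $S:=k[t_1,\dots,t_r]$ a polynomial ring, and $K:=K(\bt;S)$.
\begin{enumerate}[\quad\rm(1)]
\item For each $\bt$-admissible complex $X$ there is a quasi-isomorphism $\wt X\to X$, where
\[
\wt X=\bigoplus_{i\ge0}\Sigma^i\bigl(K\otimes_k\hh_i(X)\bigr)
\]
as a graded $S$-module. The differential is $\partial^0+\partial^1+\cdots$, where $\partial^j$ raises the index $i$ by $j$, and $\partial^0$ is the differential of the summands.
\item Each morphism $\phi\colon X\to Y$ of $\bt$-admissible complexes lifts, up to homotopy, to a morphism $\Phi=\Phi^0+\Phi^1+\cdots\colon\wt X\to\wt Y$, where $\Phi^j$ raises the index by $j$ and $\Phi^0\equiv1\otimes\hh(\phi)$ modulo $(\bt)$.
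\end{enumerate}
\end{lemma}

\begin{proof}
Write $\wt X^{\geqslant i}$ for the sum of the terms of index at least $i$.

(1) We use descending induction on $i$. Suppose that the differential on $\wt X^{\geqslant i+1}$ has been defined, along with a morphism to $X$ that is bijective on homology in degrees greater than $i$. The cone $D$ of this morphism is exact in degrees greater than $i$, and $\hh_i(D)=\hh_i(X)$. As $K\otimes_k\hh_i(X)$ is a free resolution of $\hh_i(X)$, there is a morphism
\[
\Sigma^i(K\otimes_k\hh_i(X))\lra D=X\oplus\Sigma\wt X^{\geqslant i+1}
\]
inducing the identity on $\hh_i$. Its first component extends the map to $X$, and its second component, up to sign, gives the maps $\partial^j$ with $j\ge1$ on the summand of index $i$.

(2) Since $\wt X$ is a bounded complex of free modules, $\phi$ lifts up to homotopy to some morphism $\Phi$. Suppose $\Phi(\wt X^{\geqslant j})\subseteq\wt Y^{\geqslant j}$ for all $j\le i$; this holds for $i=0$. The induced morphism $\wt X^{\geqslant i+1}\to\wt Y^{\geqslant i}/\wt Y^{\geqslant i+1}$ is null-homotopic, because its source consists of free modules in degrees greater than $i$, and its target is exact in those degrees. Lift a homotopy to $\wt Y^{\geqslant i}$ and extend it by zero to an $S$-linear map $\sigma\colon\wt X\to\wt Y^{\geqslant i}$. Then $\Phi-\partial\sigma-\sigma\partial$ satisfies the inclusions for all $j\le i+1$.

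After finitely many steps $\Phi$ preserves the filtrations. On the summand of index $i$, both $\Phi^0$ and $1\otimes\hh_i(\phi)$ are morphisms of resolutions that lift $\hh_i(\phi)$. They are therefore homotopic, and they agree modulo $(\bt)$ because $\partial^0\equiv0$ modulo $(\bt)$.
\end{proof}

The next result is the heart of the paper. The point is that the exponent $2$ does not depend on the number of nonzero homology modules.

\begin{proposition}
\label{pr:extension}
Let $S$ be a ring containing a field, $\bt$ a finite sequence in $S$, and $\phi\colon X\to Y$ a morphism of $\bt$-admissible complexes. Every class in $\hh_1(\cone\phi)$ is the class of $\psi(1)$ for some morphism of complexes of $S$-modules
\[
\psi\colon K(\bt^2;S)\lra\Sigma^{-1}\cone\phi\,.
\]
In particular, taking $Y=0$, every class in $\hh_0(X)$ is the class of $\psi(1)$ for some morphism $\psi\colon K(\bt^2;S)\to X$.
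\end{proposition}

\begin{proof}
Let $k$ be a field contained in $S$. By restriction and extension of scalars we may assume that $S$ is the polynomial ring $k[\bt]$. With the notation of Lemma~\ref{le:model}, the complex $C:=\cone\Phi$ maps quasi-isomorphically to $\cone\phi$, so it is enough to treat $C$.

Choose a basis of each $\hh_i(Y)$, and a basis of each $\hh_i(X)$ that contains a basis of $\Ker\hh_i(\phi)$. For $h$ in one of these bases, set $\ve(h):=0$ if $h$ belongs to $\Ker\hh(\phi)$, and $\ve(h):=1$ otherwise. In particular $\ve(h)=1$ for $h$ in $\hh(Y)$. The elements $t^\alpha\xi_I\otimes h$ form a $k$-basis of $C$. When $h$ has degree $i$, define the \emph{weight} of such an element to be
\[
|\alpha|+|I|+2i-\ve(h)\,.
\]
Let $C(j)$ be the span of the basis elements of weight at least $j$. Evidently
\begin{equation}
\label{eq:weight}
t_a\,C(j)\subseteq C(j+1)\quad\text{for each $a$.}
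\end{equation}

We first verify that $C(j)$ is a subcomplex of $C$. The map $\partial^0$ preserves weights. Let $t^\alpha\xi_{I'}\otimes h'$ be a term that occurs in $\partial^l(\xi_I\otimes h)$ with $l\ge1$, or in $\Phi^l(\xi_I\otimes h)$ with $l\ge0$. Comparing homological degrees gives $|I'|=|I|-l-1$ in the first case and $|I'|=|I|-l$ in the second. The weight of this term minus that of $\xi_I\otimes h$ is thus
\begin{align*}
&|\alpha|+(l-1)+\ve(h)-\ve(h')&&\text{in the case of $\partial^l$;}\\
&|\alpha|+l+\ve(h)-1&&\text{in the case of $\Phi^l$.}
\end{align*}
These numbers can be negative only when $\alpha=0$ and $h\in\Ker\hh(\phi)$, and the map is either $\Phi^0$, or $\partial^1$ with $h'\notin\Ker\hh(\phi)$. So fix $h$ in $\Ker\hh(\phi)$ and compute modulo $(\bt)$. One has $\Phi^0(\xi_I\otimes h)\equiv0$, which excludes the first possibility. As $\partial^0\equiv0$, the part of the identity $\Phi\partial=\partial\Phi$ that raises the index by one reads $\Phi^0\partial^1\equiv\partial^1\Phi^0$. Hence
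\[
(1\otimes\hh(\phi))\,\partial^1(\xi_I\otimes h)\equiv0\,,
\]
which excludes the second. Thus $C(j)$ is a subcomplex.

Next we verify that
\begin{equation}
\label{eq:vanishing}
\hh_n(C(2n))=0\quad\text{for every $n$.}
\end{equation}
Let $K(l)$ be the subcomplex of $K$ spanned by the $t^\alpha\xi_I$ with $|\alpha|+|I|\ge l$. Since $K$ is a graded resolution of $k$, the homology of $K(l)$ is concentrated in degree zero, and it vanishes when $l\ge1$. Filter $C$ by its subcomplex $\wt Y$, and refine this by the index filtrations of $\wt Y$ and of $C/\wt Y=\Sigma\wt X$. The induced filtration of $C(2n)$ is finite, and its subquotients are direct sums of the complexes
\begin{align*}
&\Sigma^iK(2n-2i+1)&&\text{for $h$ in the basis of $\hh_i(Y)$;}\\
&\Sigma^{i+1}K(2n-2i+\ve(h))&&\text{for $h$ in the basis of $\hh_i(X)$.}
\end{align*}
Homology in degree $n$ could arise only for $i=n$ in the first case and $i=n-1$ in the second. The complexes in question are then $\Sigma^nK(1)$ and $\Sigma^nK(2+\ve(h))$, and these are exact. This proves \eqref{eq:vanishing}.

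The basis elements of negative weight are the $1\otimes h$ with $h$ of degree zero and $\ve(h)=1$. Therefore $C/C(0)$ is the complex
\[
0\lra\hh_0(X)/\Ker\hh_0(\phi)\lra\hh_0(Y)\lra0
\]
in degrees one and zero. Its differential is injective, so every cycle $u$ in $C_1$ lies in $C(0)$.

Set $\psi(1):=u$. We define $\psi(\xi_I)$ in $C(2|I|)_{|I|+1}$ by induction on $n=|I|$. By the induction hypothesis and \eqref{eq:weight}, the element
\[
\psi(\partial\xi_I)=\sum_{a\in I}\pm\,t_a^2\,\psi(\xi_{I\smallsetminus\{a\}})
\]
is a cycle of degree $n$ in $C(2n)$. It is a boundary in $C(2n)$, by \eqref{eq:vanishing}, and this provides $\psi(\xi_I)$.
\end{proof}

\begin{chunk}
\label{ch:coordinates}
Let $A$ be a local ring with residue field $k$, and $n$ a positive integer. We say that elements $\bx=x_1,\dots,x_r$ of $A$ are \emph{coordinates of order $n$} if there is an isomorphism of rings
\[
A/(\bx^n)\cong k[X_1,\dots,X_r]/(X_1^n,\dots,X_r^n)\quad\text{with $x_a\mapsto X_a$.}
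\]
They are then coordinates of every smaller order, and $r=\edim A$ when $n\ge2$.

For instance, let $k$ have characteristic $p$ and let $\Delta$ be a product of cyclic $p$-groups, with generators $\sigma_a$ of order $q_a$. The elements $x_a:=\sigma_a-1$ are coordinates on $k[\Delta]$ of order $\min\{q_1,\dots,q_r\}$.
\end{chunk}

\begin{lemma}
\label{le:canonical}
Let $m\ge n\ge1$ be integers and let $A$ be a local ring with coordinates $\bx=x_1,\dots,x_r$ of order $m+n$. Let $G$ be a bounded below complex of free $A$-modules with $\fdim_AG<r$. For every morphism $\psi\colon K(\bx^m;A)\to G$, the image of $\psi(1)$ in $G/(\bx^n)G$ is a boundary.
\end{lemma}

\begin{proof}
After a base change we may assume $A=k[\bx]/(\bx^{m+n})$. The conclusion is invariant under homotopy equivalences, so by \ref{ch:fdim} we may also assume $G_r=0$.

Set $C:=A/(\bx^n)$ and suppose that the class of $\psi(1)$ in $\hh_0(C\otimes_AG)$ is nonzero. As a module over itself, $C$ is the injective hull of $k$. Hence there is a morphism $\lambda\colon G\to C$ with $\lambda\psi(1)\ne0$. Let $v\in A$ lift $\lambda\psi(1)$, so that $v\notin(\bx^n)$.

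Consider the tensor product over $k$ of complexes in degrees one and zero
\[
W:=\bigotimes_{a=1}^r\Bigl(k[x_a]/(x_a^m)\xra{\ x_a^n\ }k[x_a]/(x_a^{m+n})\Bigr)\,.
\]
This is a complex of $A$-modules in degrees $0,\dots,r$, with $W_0=A$ and $W_r=A/(\bx^m)$. Each factor has an injective differential, so the natural map $W\to C$ is a surjective quasi-isomorphism. Thus $\lambda$ lifts to a morphism $\wt\lambda\colon G\to W$.

There is also a morphism $\kappa\colon K(\bx^m;A)\to W$, given on the $a$th factor by the identity in degree zero and by multiplication with $x_a^{m-n}$ in degree one. The morphisms $\wt\lambda\psi$ and $v\kappa$ have the same composite with $W\to C$, so they are homotopic. They therefore coincide in degree $r$, because $W_{r+1}=0$ and the entries of the differential of $K(\bx^m;A)$ annihilate $W_r$. As $G_r=0$, we obtain
\[
v\,(x_1\cdots x_r)^{m-n}=0\quad\text{in $k[\bx]/(\bx^m)$.}
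\]
This means that $v$ lies in $(\bx^n)$, contrary to its choice.
\end{proof}

\section{Criteria for freeness}
\label{se:main}

We now prove a general form of Theorem~\ref{th:intro}, in which the elements $y_i$ need not generate the maximal ideal and the action on higher homology need only be given up to nilpotents. The freeness criteria are read off from it.

\begin{chunk}
\label{ch:setup}
Let $A\to B$ be a local homomorphism of local rings. Let $\fc$ be a proper ideal of $A$ such that $\ov A:=A/\fc$ contains a field. Let $T\to B$ be a surjective map of $A$-algebras, with kernel $J$; the ring $T$ need not be local or noetherian.

Let $F$ be a complex of $T$-modules with $\hh_i(F)=0$ for $i<0$. By functoriality $T$ acts on $\hh(\ov A\lotimes_AF)$. We assume that for some integer $e\ge1$ one has
\[
J\cdot\hh_0(F)=0\qquad\text{and}\qquad J^e\cdot\hh(\ov A\lotimes_AF)=0\,,
\]
and that the $B$-module $\hh_0(F)$ is nonzero and finitely generated.
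\end{chunk}

\begin{theorem}
\label{th:Tor}
In the situation of \ref{ch:setup}, let $\delta\ge1$ be an integer, and let $\bx=x_1,\dots,x_r$ be elements of $A$ that are coordinates of order $(2e+1)\delta$ on $\ov A$. Let $\by=y_1,\dots,y_s$ be elements of $\fm_B$ such that the ideal $\fb:=\fc B+(\by)$ contains $\bx^\delta$. Then
\[
\fdim_AF\ge r-s\,.
\]
If equality holds, then $\Tor_1^B(\hh_0(F),B/\fb)=0$.
\end{theorem}

\begin{proof}
Set $M:=\hh_0(F)$ and $d:=\fdim_AF$; we may assume $d$ is finite. Replace $T$ by a polynomial algebra over $A$ that maps onto it, and then replace $F$ by a free resolution over $T$ with $F_i=0$ for $i<0$. The hypotheses are unaffected, and each $F_i$ is now free over $A$. Set $\ov T:=T/\fc T$ and $\ov F:=F/\fc F$. The complex $\ov F$ represents $\ov A\lotimes_AF$, so its homology lies in degrees $0,\dots,d$ and is annihilated by $J^e$.

Lift $\by$ to $T$, keeping the same notation, and set
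\[
G:=K(\by;\ov T)\otimes_{\ov T}\ov F\,.
\]
This is a complex of free $\ov A$-modules in nonnegative degrees. It has a finite filtration whose subquotients are sums of copies of $\Sigma^j\ov F$ with $0\le j\le s$. Hence
\begin{equation}
\label{eq:fdimG}
\fdim_{\ov A}G\le d+s\,.
\end{equation}

\medskip

\noindent\emph{Claim.} If $i\in\{0,1\}$ and $d+s<r+i$, then every cycle $u$ in $G_i$ becomes a boundary in $G/(\bx^\delta)G$.

\medskip

Since $x_a^\delta$ maps into $\fb$, there is an element $w_a\in J$ congruent to $x_a^\delta$ modulo $\fc T+(\by)$. Let $t_a$ be the image of $w_a^e$ in $\ov T$, and set $m:=2e\delta$. Then $\ov F$ is $\bt$-admissible, and
\begin{equation}
\label{eq:congruence}
t_a^2\equiv x_a^m\quad\text{modulo $(\by)\ov T$.}
\end{equation}
When $i=0$ the cycle $u$ lies in the subcomplex $\ov F$ of $G$. When $i=1$ it lies in the subcomplex of Koszul degree at most one, which is the cone of
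\[
(y_1,\dots,y_s)\colon\ov F^{\,s}\lra\ov F\,.
\]
In both cases Proposition~\ref{pr:extension} gives a $\ov T$-linear morphism $K(\bt^2;\ov T)\to\Sigma^{-i}G$ that sends $1$ to a cycle homologous to $u$. As $\Sigma^{-i}G$ is a dg module over $K(\by;\ov T)$, this morphism extends to $K(\by;\ov T)\otimes_{\ov T}K(\bt^2;\ov T)=K(\by,\bt^2;\ov T)$. Using \eqref{eq:congruence} and \ref{ch:Koszul} for the isomorphism, we get an $\ov A$-linear morphism
\[
K(\bx^m;\ov A)\lra K(\by,\bx^m;\ov T)\cong K(\by,\bt^2;\ov T)\lra\Sigma^{-i}G
\]
that still sends $1$ to a cycle homologous to $u$. By \eqref{eq:fdimG}, its target has flat dimension at most $d+s-i<r$. The claim now follows from Lemma~\ref{le:canonical}, applied with $n=\delta$.

\medskip

If $d+s<r$, the claim for $i=0$ gives $\hh_0(G/(\bx^\delta)G)=0$. This module is $M/\fb M$, which is nonzero by Nakayama's lemma. Thus $d\ge r-s$.

Suppose $d=r-s$, so that the claim holds for $i=1$. Set $L:=B\otimes_TF_0$. This is a free $B$-module, and since $JM=0$ it maps onto $M$. The kernel $N$ of this map is the image of $\partial(F_1)$ in $L$, and
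\[
\Tor_1^B(M,B/\fb)\cong(N\cap\fb L)/\fb N\,.
\]
Lift a given element of $N\cap\fb L$ to an element $v$ of $\fc F_0+(\by)F_0$, and write $v\equiv\sum_jy_jv_j$ modulo $\fc F_0$. The image of $v$ in $M$ is zero, so $v=\partial v'$ for some $v'\in F_1$. Then
\[
u:=1\otimes v'-\sum_{j=1}^s\xi_j\otimes v_j
\]
defines a cycle in $G_1$. By the claim, $u$ lies in $\partial(G_2)+(\bx^\delta)G_1$. Taking components of Koszul degree zero gives
\[
v'\in\partial(F_2)+\fa F_1\,,\quad\text{where $\fa:=\fc T+(\by)+(\bx^\delta)$.}
\]
Hence $v=\partial v'$ lies in $\fa\,\partial(F_1)$. Since $\fa B=\fb$, the image of $v$ in $L$ lies in $\fb N$. Therefore $N\cap\fb L=\fb N$, as required.
\end{proof}

The result below is the counterpart for complexes of \cite[Theorem~3.1]{BIK}. Its last assertion says that $B$ has as few relations over $A$ as its embedding dimension allows. It takes the place of the exceptional complete intersection property obtained there.

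\begin{theorem}
\label{th:free}
In the situation of \ref{ch:setup}, suppose that $\ov A$ has coordinates of order $2e+1$ and that
\[
\fdim_AF\le\edim(A/\fc)-\edim(B/\fc B)\,.
\]
Then:
\begin{enumerate}[\quad\rm(1)]
\item the $B$-module $\hh_0(F)$ is free;
\item the inequality above is an equality;
\item any surjection $B'\to B$ of local $A$-algebras with $\edim(B'/\fc B')=\edim(B/\fc B)$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:Tor} with $\delta=1$ and with $\by$ lifting a minimal generating set of $\fm_B/\fc B$. Then $\fb=\fm_B$, which gives (1) and (2).

For (3), the fiber product $T\times_BB'$ acts on $F$ through $T$, and it maps onto $B'$ with kernel $J\times0$. Thus (1) applies also to $B'$. The nonzero module $\hh_0(F)$ is then free over $B'$ and annihilated by $\Ker(B'\to B)$, so this kernel is zero.
\end{proof}

\begin{chunk}
\label{ch:proof-intro}
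\emph{Proof of Theorem~\ref{th:intro}.}
Let $\sigma_1,\dots,\sigma_r$ be generators of the cyclic factors of $\Delta$. Let $u_a\in\mco[\![\by]\!]$ lift the image of $\sigma_a$ in $R$, and set
\[
B:=\mco[\![\by]\!]/(u_1^{q_1}-1,\dots,u_r^{q_r}-1)\,.
\]
The residue of $u_a$ in $k$ is a root of unity of $p$-power order, so it equals $1$. Thus $\sigma_a\mapsto u_a$ defines a local map $A\to B$, and $B\to R\to\TT$ are maps of $A$-algebras.

Set $\fc:=\fm_\mco A$, so that $\ov A=k[\Delta]$ and $\ov A\lotimes_AF\simeq k\lotimes_\mco F$. The ring $T\times_\TT B$ acts on $F$ through $T$ and maps onto $B$. The kernel of this surjection annihilates $\hh_0(F)$ and $\hh(k\lotimes_\mco F)$. We are therefore in the situation of \ref{ch:setup}, with $e=1$. By \ref{ch:coordinates}, the ring $\ov A$ has coordinates of order $3$, and
\[
\fdim_AF\le d\le r-s\le\edim\ov A-\edim(B/\fc B)\,.
\]
By Theorem~\ref{th:free}, these inequalities are equalities and $\hh_0(F)$ is free over $B$. As $B$ acts on this nonzero module through its quotient $R$, we conclude that $B=R$. \qed

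\medskip

Suppose $\mco$ is a DVR. An ideal that annihilates $\hh(F)$ has a square that annihilates $\hh(k\lotimes_\mco F)$. So if each $q_a\ge5$, the same proof with $e=2$ allows one to define $\TT$ as the image of $T$ in $\End_A(\hh(F))$.
\end{chunk}

\begin{chunk}
\label{ch:Hecke}
We explain how Theorem~\ref{th:intro} fits the Betti setting of \cite{CG}. Let $\mathbf G:=\mathrm{PGL}_n$ over a number field $E$, with symmetric space $X$. Give $\mathbf G(\mathbb A_E^\infty)$ the discrete topology, and let $C$ be the complex of singular chains, with coefficients in $\mco$, of
\[
\mathbf G(E)\backslash\bigl(X\times\mathbf G(\mathbb A_E^\infty)\bigr)\,.
\]
For a neat compact open subgroup $U$, the complex of coinvariants $C_U$ is the singular chain complex of the locally symmetric space of level $U$. A double coset $UgU=\bigsqcup_ig_iU$ acts on $C_U$ by $c\mapsto\sum_icg_i$, and this defines an action of the Hecke algebra on the chains themselves.

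Take $U$ to be the level attached to one set $Q$ of Taylor--Wiles primes. Take $T$ to be the commutative algebra generated by the group $\Delta$ of diamond operators and the usual Hecke operators, and take $F$ to be the localization of $C_U$ at a maximal ideal of $T$, suitably shifted. Framing variables can be absorbed into $\mco$.

The other hypotheses of Theorem~\ref{th:intro} are the usual inputs to the Calegari--Geraghty method when the local deformation rings are formally smooth. Homology should be concentrated in $d+1$ degrees, there should be a map $R_Q\to\TT$ compatible with $\Delta$, and $R_Q$ should have at most $r-d$ generators. The first two are conjectural in general, and nothing here bears on them. The theorem shows that they are needed for one set $Q$ only. Taking $\Delta$-coinvariants then shows that $\hh_0(\mco\lotimes_AF)$ is free over $\mco\otimes_AR_Q$, which is the assertion at the original level.
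\end{chunk}

\begin{chunk}
\label{ch:derived}
The hypothesis in \cite{BIK2} is a \emph{derived action} of $B$ on $F$, that is, a map of $A$-algebras $B\to\End_{\mathsf D(A)}(F)$. Suppose that its image lies in the image of a commutative $A$-algebra $T$ that acts on a complex representing $F$. Replacing $T$ by its fiber product with $B$, as in \ref{ch:proof-intro}, one finds that the two annihilation conditions in \ref{ch:setup} hold with $e=1$ for every $\fc$. Theorem~\ref{th:free} thus proves the conjectured freeness of $\hh_0(F)$ for such derived actions, whenever $A$ maps onto $k[X_1,\dots,X_r]/(X_1^3,\dots,X_r^3)$ with $r=\edim A$.
\end{chunk}

Galois representations attached to torsion classes are often constructed only modulo a nilpotent ideal of bounded exponent, as in \cite{Scholze}. Modulo $p$ one set of primes is still enough, and its level depends on that exponent alone.

\begin{theorem}
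\label{th:nilpotent}
Let $A$, $F$ and $\TT$ be as in Theorem~\ref{th:intro}, with $\mco=k$. Let $I\subset\TT$ be an ideal with $I^\delta=0$, and assume $q_a\ge3\delta$ for each $a$. Suppose $R\to\TT/I$ is a map of $A$-algebras, where $R$ is a quotient of the $k$-algebra $k[\![y_1,\dots,y_s]\!]$ and $d\le r-s$. Choose $u_a$ as before and set $R':=k[\![\by]\!]/(u_1^{q_1}-1,\dots,u_r^{q_r}-1)$.

The composite $R'\twoheadrightarrow R\to\TT/I$ lifts to a map of $k$-algebras $R'\to\TT$ that makes $\hh_0(F)$ a free $R'$-module. In particular $\dim_kR\le\dim_k\hh_0(F)<\infty$.
\end{theorem}

\begin{proof}
As $\TT$ is finite dimensional over $k$, the images of the $y_j$ in $\TT/I$ are nilpotent. Lifting them to $\TT$ gives a map of $A$-algebras $k[\![\by]\!][\Delta]\to\TT$. It sends $z_a:=\sigma_a-u_a$ into $I$, so it factors through
\[
B:=k[\![\by]\!][\Delta]/(z_1^\delta,\dots,z_r^\delta)\cong R'[z_1,\dots,z_r]/(z_1^\delta,\dots,z_r^\delta)\,.
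\]
The isomorphism holds because $\sigma_a^{q_a}-1=z_a^{q_a}+u_a^{q_a}-1$ and $q_a\ge\delta$. The composite $R'\to B\to\TT$ is the desired lift.

One has $\sigma_a-1\equiv z_a$ modulo $(\by)$, so $(\sigma_a-1)^\delta$ lies in $(\by)B$. Theorem~\ref{th:Tor} applies to $T\times_\TT B\to B$, with $\fc=0$ and $e=1$. Since $B$ is free over $R'$, it gives
\[
\Tor_1^{R'}(\hh_0(F),k)\cong\Tor_1^B(\hh_0(F),B/(\by))=0\,.\qedhere
\]
\end{proof}

We end with three examples. The first shows that in the presence of a nilpotent ideal no single level, however deep, controls the points of $R$ in characteristic zero.

\begin{example}
Let $A:=\mathbb Z_p[\Delta]$, with $\Delta$ cyclic of order $q$ and generated by $\sigma$. Set $x:=\sigma-1$, and let $F$ be the complex $A\to A$ in degrees one and zero given by multiplication with $x^2-q^3$. Take $T=A$, so that $\TT=A/(x^2-q^3)$.

The relation $(1+x)^q=1$ gives $qx=x^2h$ for some $h\in A$. In $\TT$ one thus has $x^3=q^3x=x^4h^3$, and hence $x^3=0$. So $I:=(x)$ satisfies $I^3=0$, and $\TT/I=\mathbb Z/q^3$. With $R=\mathbb Z_p$ one has $r=d=1$ and $s=0$, yet the kernel of $R\to\TT/I$ is not nilpotent, whatever $q$ may be.
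\end{example}

The next example shows that, in contrast with the case of modules, Theorem~\ref{th:free} needs a hypothesis on $A$.

\begin{example}
\label{ex:square-zero}
Let $A:=k[x_1,x_2]/(x_1,x_2)^2$ and let $F$ be the complex $(x_1,x_2)\colon A^2\to A$. Its homology is annihilated by $\fm_A$. Let $T:=A[y]$ act on $F$ with $y$ acting as zero, and set $B:=T/(\fm_A,y^2)$. This is an instance of \ref{ch:setup}, with $\fc=0$ and $e=1$, and $\fdim_AF=1=\edim A-\edim B$. But $\hh_0(F)=k$ is not free over $B$.
\end{example}

The last example satisfies the hypotheses of Theorem~\ref{th:free}, although it has no derived action and does not come from a complex over a power series ring. In characteristic three its base ring is a group algebra.

\begin{example}
\label{ex:nolift}
Let $A:=k[x_1,x_2]/(x_1^3,x_2^3)$ and consider the complex
\[
F\colon\quad0\lra A\xra{\ \left(\begin{smallmatrix}x_1^2+x_2\\-x_1\end{smallmatrix}\right)\ }A^2\xra{\ (x_1\ \,x_2)\ }A\lra0\,.
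\]
Both $\hh_0(F)$ and $\hh_2(F)$ are isomorphic to $k$, so $\hh_1(F)$ has length two. It needs at least two generators, as the second Betti number of $k$ over $A$ is three. Thus $\fm_A\hh(F)=0$, and Theorem~\ref{th:free} applies with $T=A$ and $B=k$.

For any lifts of the two matrices to $k[\![x_1,x_2]\!]$, their product is congruent to $x_1^3$ modulo $(x_1,x_2)^4$, and so is nonzero. Hence $F$ is not the reduction of a finite free complex over that ring. Nor does $k$ act on $F$ in the derived category. Indeed, null-homotopies $h_1,h_2$ for $x_1,x_2$ would give a basis $1$, $h_1(1)$, $h_2(1)$, $h_1h_2(1)$ identifying $F$ with $K(x_1,x_2;A)$, which does lift.
\end{example}

\end{document}
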